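\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CA{{\mathcal A}}
\newcommand\CH{{\mathcal H}}
\newcommand\CK{{\mathcal K}}
\newcommand\CO{{\mathcal O}}
\newcommand\CP{{\mathcal P}}
\newcommand\CQ{{\mathcal Q}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Induced representations with separated support]{On induced representations of classical $p$-adic groups with separated support: a proof by localization}
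\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of a $p$-adic general linear group, and let $\sigma$ be a supercuspidal representation of a classical group such that $\rho\rtimes\sigma$ is irreducible for every $\rho$ in the supercuspidal support of $\pi$. Confirming a conjecture of E.~Lapid and M.~Tadi\'c, D.~Ciubotaru and V.~Heiermann proved that the lattice of subrepresentations of $\pi\rtimes\sigma$ depends on $\pi$ alone. Their argument rests on Kato's exotic geometry and Lusztig's reduction theorems. We give a short proof that uses neither. The affine Hecke algebras attached to two choices of $\sigma$ lie in the same crossed product of a field of rational functions by a Weyl group, and they become equal when a single central element is inverted.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field and let $E$ be $F$ or a separable quadratic extension of $F$. By a \emph{type} $G$ we mean a Witt tower $(G_d)_{d\ge0}$ of symplectic, special odd orthogonal or full even orthogonal groups if $E=F$, and of unitary groups split by $E$ if $E\ne F$.\footnote{As in \cite{CH}, the characteristic of $F$ is arbitrary. From \cite{H2} we use only the annexes, for which the assumption of characteristic $0$ made in that paper is not needed; see the first footnote of \cite{CH}.} The group $G_d$ has relative rank $d$ and need not be quasi-split. Representations are smooth and complex. Supercuspidal representations are understood to be irreducible, and, as in \cite{LT}, the split group $O(2)$ has none. We write $\times$ and $\rtimes$ for normalized parabolic induction to general linear and to classical groups. For a representation $\pi$ of $GL_k(E)$, we denote by $\tilde\pi$ its composition with $g\mapsto{}^t\bar g^{-1}$, where the bar generates $\operatorname{Gal}(E/F)$, and we call $\pi$ self-dual if $\tilde\pi\simeq\pi$.

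Suppose that $\pi$ is irreducible, and let $\supp\pi$ be the set of factors of its supercuspidal support. A supercuspidal representation $\sigma$ of $G_{d_0}$ is \emph{separated} from $\supp\pi$ if $\rho\rtimes\sigma$ is irreducible for all $\rho\in\supp\pi$. E.~Lapid and M.~Tadi\'c conjectured that for such $\sigma$ the reducibility of $\pi\rtimes\sigma$ is a property of $\pi$ \cite[Conjecture 1.3]{LT}. D.~Ciubotaru and V.~Heiermann \cite[Theorem 5.4]{CH} proved more: the whole lattice of subrepresentations of $\pi\rtimes\sigma$ is independent of $G$, $d_0$ and $\sigma$. We give a new proof of their result (Theorem \ref{t:main}).

Both proofs start from Heiermann's description of Bernstein components by affine Hecke algebras \cite{H1,H2}. The problem is then to compare induced modules for algebras with different parameters. In \cite{CH} this is done by reducing to real central character, treating the resulting root data and their isogenies, and realizing the modules through Kato's exotic geometry \cite{Ka}. We replace all of this by the following observation. In Lusztig's realization of an affine Hecke algebra of type $B$ over the field of rational functions, the only generator that involves the parameters $a,b$ attached to $\sigma$ is
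\[
T+1=(1+s)\,\frac{1}{\theta^2-1}\;p(\theta),\qquad p(\theta)=(a\theta-1)(b\theta+1).
\]
Once the Weyl group translates of $p(\theta)$ are inverted, the factor $p(\theta)$ can be dropped from this generator, and the parameters disappear with it (Proposition \ref{p:equal}). Separation guarantees that these translates already act invertibly on the modules in question. The extended algebras of type $D$ are the case $a=b=1$.

The closest earlier argument is in \cite[section 3.5]{CH}. There the same elements are inverted, but $T$ is then exchanged for the intertwiner $s$. Recovering $T$ from $s$ requires division by $\theta^2-1$, so that argument excludes central characters with a coordinate $\pm1$, and the geometry is brought in to remove this restriction. Our point is that the denominator should be kept: $(1+s)(\theta^2-1)^{-1}$ is a Demazure operator, as in the work of B.~Kostant and S.~Kumar \cite{KK}, and it is just as free of parameters as $s$ is. That the parameters of a Hecke algebra matter only along certain divisors is a familiar principle. It is visible in the residue construction of V.~Ginzburg, M.~Kapranov and E.~Vasserot \cite{GKV}, and, in type $B$, in the quiver presentations of Varagnolo--Vasserot \cite{VV} and Poulain d'Andecy--Walker \cite{PW}. We need none of these constructions.

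In section \ref{s:gen} we recall Heiermann's theorem, which concerns one $\sigma$ at a time and is the only substantial result that we import. The comparison of parameters is carried out in section \ref{s:hecke}, and the theorem is deduced in section \ref{s:padic}. No result of \cite{CH} is used.

\section{Projective generators and affine Hecke algebras}\label{s:gen}

\subsection{} In each inertial orbit $\CO$ of supercuspidal representations of a group $GL_m(E)$, fix a unitary \emph{base point} $\rho$, which we take self-dual if $\tilde\CO=\CO$. (If $\tilde\rho\simeq\rho\,|\det|^t$, then $\rho\,|\det|^{t/2}$ is self-dual.) Let $\CP_\rho$ be compactly induced from an irreducible component of the restriction of $\rho$ to $\{g:|\det g|=1\}$. It is a finitely generated projective generator of the Bernstein component of $\rho$. Its endomorphism algebra is the ring $\bC[\theta^{\pm1}]$ of regular functions on $\CO\simeq\bC^\times$, where $\theta(\rho)=1$. For $\xi\in\CO$, the space $\Hom(\CP_\rho,\xi)$ is a line on which $\theta$ acts by $\theta(\xi)$. See \cite{Ro,H1} for these facts.

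A sequence $(\rho_1,\dots,\rho_n)$ of base points will be called \emph{reduced} if equal terms are consecutive, and if $\rho_i$ is inertially equivalent to $\tilde\rho_j$ only when $\rho_i=\rho_j$. A maximal string of equal terms is a \emph{run}. Given a reduced sequence, put
\[
I=\{i<n:\rho_i=\rho_{i+1}\},\qquad J=\{j\in\{1,\dots,n\}\setminus I:\tilde\rho_j\simeq\rho_j\},
\]
so that $J$ consists of the last indices of the self-dual runs. Set
\[
\CP=\CP_{\rho_1}\times\dots\times\CP_{\rho_n},\qquad \CA=\End(\CP_{\rho_1}\otimes\dots\otimes\CP_{\rho_n})=\bC[\theta_1^{\pm1},\dots,\theta_n^{\pm1}].
\]
By functoriality, $\CA$ acts on $\CP$ and on every $\CP\rtimes\sigma$. For $\lambda\in(\bC^\times)^n$, let $\bC_\lambda$ be the one-dimensional $\CA$-module on which $\theta_i$ acts by $\lambda_i$.

\subsection{} Let $\CK$ be the field of fractions of $\CA$. For $i\in I$, let $s_i$ be the automorphism of $\CK$ exchanging $\theta_i$ and $\theta_{i+1}$, and for $j\in J$, let $s_j$ be the one inverting $\theta_j$; in both cases the other variables are fixed. These generate a finite group $W$ of automorphisms of $\CK$. We work in the crossed product $\CK\rtimes W=\bigoplus_{w\in W}\CK w$, in which $wf=w(f)w$ for $f\in\CK$. The invariants $\CA^W$ are central in it.

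\begin{definition}\label{d:H}
Given real numbers $q_i>1$ $(i\in I)$, constant on runs, and $a_j,b_j\ge1$ $(j\in J)$, put $p_j(x)=(a_jx-1)(b_jx+1)$ and
\begin{equation}\label{e:gens}
c_i=\frac{q_i\theta_i-\theta_{i+1}}{\theta_i-\theta_{i+1}}\quad(i\in I),\qquad
c_j=\frac{p_j(\theta_j)}{\theta_j^2-1}\quad(j\in J),\qquad
e_l=(1+s_l)\,c_l\quad(l\in I\cup J).
\end{equation}
Let $\CH_A$ be the subalgebra of $\CK\rtimes W$ generated by $\CA$ and the $e_i$, $i\in I$. Let $\CH$ be the subalgebra generated by $\CH_A$ and the $e_j$, $j\in J$.
\end{definition}

These are the usual affine Hecke algebras, embedded in $\CK\rtimes W$ by $T_{s_l}=e_l-1$ as in \cite[5.1 and Proposition 5.2]{Lu}. The algebra $\CH$ has one tensor factor for each run. The factor is of type $GL$ if the run is not self-dual. For a self-dual run ending in $j$ it is of type $B$, unless $a_j=b_j=1$. In that case $e_j=1+s_j$, and we get the algebra of type $D$ extended by its diagram automorphism $s_j$. The Bernstein basis \cite[Proposition 3.7]{Lu} shows that $\CH_A$ and $\CH$ are free of finite rank as left $\CA$-modules, and that
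\begin{equation}\label{e:basis}
\text{$1$ and the $e_l$ belong to a left $\CA$-basis of $\CH$ which is also a left $\CK$-basis of $\CK\rtimes W$.}
\end{equation}

\subsection{} Part (i) of the next theorem is due to J.~Bernstein (see \cite{Ro}), and part (ii) is \cite[Th\'eor\`eme 7.7]{H1}, with the root data determined in \cite[1.13--1.15 and 6.1]{H1}. The full even orthogonal groups and the unitary groups are covered by \cite[Annexes A and C]{H2}.

\begin{theorem}[Bernstein, Heiermann]\label{t:H}
Let $(\rho_1,\dots,\rho_n)$ be reduced and let $\sigma$ be a supercuspidal representation of $G_{d_0}$.
\begin{enumerate}
\item[(i)] $\CP$ and $\CP\rtimes\sigma$ are finitely generated projective generators of the Bernstein components containing $\rho_1\times\dots\times\rho_n$ and $\rho_1\times\dots\times\rho_n\rtimes\sigma$, respectively.
\item[(ii)] There are algebra isomorphisms $\End(\CP)\simeq\CH_A$ and $\End(\CP\rtimes\sigma)\simeq\CH$ which are the identity on $\CA$. Here $q_i$ depends only on $\rho_i$, and $a_j,b_j$ depend only on $\rho_j$ and $\sigma$.
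\end{enumerate}
\end{theorem}

\begin{remark}
The parameters are read off from the Harish-Chandra $\mu$-functions of $\rho_i\otimes\rho_i$ and $\rho_j\otimes\sigma$ \cite[1.6 and proof of 1.13]{H1}. In \cite[1.7]{H1}, the base point of a self-dual orbit is chosen between the two self-dual points so that $a_j\ge b_j$. Passing to the other point changes the sign of all variables of the run, and the only effect on \eqref{e:gens} is to exchange $a_j$ and $b_j$. As we do not require $a_j\ge b_j$, our base points can be fixed independently of $\sigma$.
\end{remark}

All modules will be right modules. By (i), the functors $\Hom(\CP,-)$ and $\Hom(\CP\rtimes\sigma,-)$ are equivalences from the two Bernstein components to the categories of modules over $\End(\CP)$ and $\End(\CP\rtimes\sigma)$. We recall why such equivalences commute with induction (cf.\ \cite[section 5]{Ro}).

\begin{lemma}\label{l:ind}
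Let $\CQ$ be a finitely generated projective generator of a Bernstein component. Let $\Phi$ be a functor of parabolic induction, or the functor $-\rtimes\sigma$, and suppose that $\Phi\CQ$ is finitely generated and projective. For every $V$ in the component,
\[
\Hom(\CQ,V)\otimes_{\End(\CQ)}\End(\Phi\CQ)\simeq\Hom(\Phi\CQ,\Phi V).
\]
\end{lemma}

\begin{proof}
The natural map $f\otimes h\mapsto\Phi(f)\circ h$ is bijective for $V=\CQ$. Both sides are right exact in $V$ and commute with direct sums, and every $V$ is the cokernel of a map between direct sums of copies of $\CQ$.
\end{proof}

\section{Induced modules for affine Hecke algebras with different parameters}\label{s:hecke}

This section is purely algebraic. The notation is that of Definition \ref{d:H}.

\subsection{Rank one} The following computation is standard.

\begin{lemma}\label{l:rank1}
Let $n=1$ and $J=\{1\}$, and omit the index. If $p(\lambda)\,p(\lambda^{-1})=0$, then $\bC_\lambda\otimes_\CA\CH$ is reducible.
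\end{lemma}

\begin{proof}
From \eqref{e:gens} and $c+s(c)=1+ab$ we get $e^2=(1+ab)e$ and $e\theta=\theta^{-1}e+\theta^{-1}p(\theta)$. The module has the basis $v=1\otimes1$, $ve$. The vectors $v_1=ve$ and $v_2=ve-(1+ab)v$ are eigenvectors of $e$, and
\[
v_1\theta=\lambda^{-1}v_1+\lambda^{-1}p(\lambda)\,v,\qquad v_2\theta=\lambda^{-1}v_2+\lambda\, p(\lambda^{-1})\,v.
\]
So one of them spans a submodule.
\end{proof}

\subsection{Change of parameters} Let $\CH'\subset\CK\rtimes W$ be defined with the same $q_i$ as $\CH$, but with other parameters $a'_j,b'_j$, giving polynomials $p_j'$ and generators $e_j'$. Both $\CH$ and $\CH'$ contain $\CH_A$. Consider the nonzero central element
\begin{equation}\label{e:z}
z=\prod_{w\in W}\prod_{j\in J}w\bigl(p_j(\theta_j)\,p'_j(\theta_j)\bigr)\in\CA^W.
\end{equation}

\begin{proposition}\label{p:equal}
The subalgebras $\CH[z^{-1}]$ and $\CH'[z^{-1}]$ of $\CK\rtimes W$ are equal.
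\end{proposition}

\begin{proof}
Both contain $\CH_A[z^{-1}]$, and they are generated over it by the $e_j$ and by the $e_j'$ respectively. By \eqref{e:gens},
\[
e'_j=e_j\cdot\frac{p'_j(\theta_j)}{p_j(\theta_j)}\qquad(j\in J),
\]
and the fraction is a unit of $\CA[z^{-1}]$.
\end{proof}

\begin{corollary}\label{c:lattice}
Let $M$ be a finite dimensional $\CH_A$-module on which $z$ acts invertibly. Then $M\otimes_{\CH_A}\CH$ and $M\otimes_{\CH_A}\CH'$ have isomorphic lattices of submodules.
\end{corollary}

\begin{proof}
The module $N=M\otimes_{\CH_A}\CH$ is finite dimensional. Being central, $z$ acts on it through the factor $M$, hence invertibly. Therefore $N=N[z^{-1}]=M\otimes_{\CH_A}\CH[z^{-1}]$. By the Cayley--Hamilton theorem, $z^{-1}$ acts on $N$ as a polynomial in $z$, so every $\CH$-submodule is an $\CH[z^{-1}]$-submodule. The same holds for $\CH'$. By Proposition \ref{p:equal}, both lattices are thus the lattice of submodules of one and the same module over one and the same algebra.
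\end{proof}

\subsection{The subalgebra of type $A$} To apply the corollary, we must know that $\pi$ gives the same module $M$ for every $\sigma$. The next lemma ensures this without any inspection of the isomorphisms in Theorem \ref{t:H}. (Uniqueness up to conjugation by units of $\CA$ appears in a similar way in \cite{AMS}.)

\begin{lemma}\label{l:rigid}
Let $\iota:\CH_A\to\CH$ be an algebra homomorphism which is the identity on $\CA$. Then there is a Laurent monomial $m\in\CA^\times$ such that $\iota(h)=mhm^{-1}$ for all $h\in\CH_A$.
\end{lemma}

\begin{proof}
Inverting the nonzero elements of $\CA^W$ turns $\CA$ into $\CK$. It extends $\iota$ to the algebra generated by $\CK$ and the $s_i$, $i\in I$, and the extension is the identity on $\CK$. Since $W$ acts faithfully on $\CK$, the relations $s_if=s_i(f)s_i$ and $s_i^2=1$ force $\iota(s_i)=u_is_i$ with $u_i\in\CK$ and $u_i\,s_i(u_i)=1$. Now
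\[
\iota(e_i)=(1+u_is_i)c_i=u_ie_i+(1-u_i)c_i
\]
lies in $\CH$, so $u_i$ and $(1-u_i)c_i$ lie in $\CA$ by \eqref{e:basis}. Hence $u_i$ is a unit of $\CA$, that is, a scalar times a monomial. It equals $1$ on the divisor $\theta_i=\theta_{i+1}$, because $c_i$ has a pole there ($q_i\ne1$). Thus $u_i=(\theta_i/\theta_{i+1})^{d_i}$ with $d_i\in\bZ$. Take $m=\prod_l\theta_l^{m_l}$ with $m_i-m_{i+1}=d_i$ for $i\in I$. Then $ms_im^{-1}=u_is_i$ for all $i\in I$.
\end{proof}

\section{Application to representations of $p$-adic groups}\label{s:padic}

For each reduced sequence, fix once and for all an isomorphism $\End(\CP)\simeq\CH_A$ as in Theorem \ref{t:H}. For a representation $V$ in the Bernstein component of $\CP$, let $M_V$ be the $\CH_A$-module $\Hom(\CP,V)$.

\begin{proposition}\label{p:dict}
Let $\CH$ be the algebra attached to $\sigma$ by Theorem \ref{t:H}. The lattice of subrepresentations of $V\rtimes\sigma$ is isomorphic to the lattice of submodules of $M_V\otimes_{\CH_A}\CH$.
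\end{proposition}

\begin{proof}
The homomorphism $\CH_A\simeq\End(\CP)\to\End(\CP\rtimes\sigma)\simeq\CH$ is the identity on $\CA$. By Lemma \ref{l:rigid}, it becomes the inclusion after we compose the last isomorphism with an inner automorphism of $\CH$. By Lemma \ref{l:ind}, the equivalence $\Hom(\CP\rtimes\sigma,-)$ then takes $V\rtimes\sigma$ to $M_V\otimes_{\CH_A}\CH$.
\end{proof}

The support of $\pi$ may meet two distinct orbits $\CO$ and $\tilde\CO$, and then it does not come from a reduced sequence. A well-known argument removes this difficulty. Choose one orbit from each pair $\{\CO,\tilde\CO\}$ with $\CO\ne\tilde\CO$, and let $Y$ be the union of the chosen orbits.

\begin{lemma}\label{l:flip}
If $\tau$ is an irreducible representation of $GL_l(E)$ with $\supp\tau\subset Y$, then $\tau\rtimes\sigma\simeq\tilde\tau\rtimes\sigma$ for every supercuspidal representation $\sigma$ of $G_{d_0}$.
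\end{lemma}

\begin{proof}
Each of $\tau$ and $\tilde\tau$ lies in the component of a reduced sequence with $J=\emptyset$, for which $\CH=\CH_A$. So both induced representations are irreducible by Proposition \ref{p:dict}. By the geometric lemma (\cite[2.12]{BZ}, and \cite{Ba} for even orthogonal groups) and the supercuspidality of $\sigma$, the Jacquet module of $\tau\rtimes\sigma$ with respect to $GL_l(E)\times G_{d_0}$ has a filtration in which each piece arises by dualizing a part of the support of $\tau$. The piece in which all of it is dualized is $\tilde\tau\otimes\sigma$, and it is the only one whose support does not meet $Y$. By the Bernstein decomposition it is a direct summand. Frobenius reciprocity now gives a nonzero map $\tau\rtimes\sigma\to\tilde\tau\rtimes\sigma$.
\end{proof}

We come to the theorem of Ciubotaru and Heiermann.

\begin{theorem}\label{t:main}
Let $\pi$ be an irreducible representation of $GL_k(E)$. Let $G$ and $G'$ be two types of classical groups, both non-unitary if $E=F$ and both unitary with splitting field $E$ if $E\ne F$. Let $\sigma$ and $\sigma'$ be supercuspidal representations of $G_{d_0}$ and $G'_{d_0'}$ which are separated from $\supp\pi$. Then $\pi\rtimes\sigma$ and $\pi\rtimes\sigma'$ have isomorphic lattices of subrepresentations. In particular, one is reducible if and only if the other is.
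\end{theorem}

\begin{proof}
Write $\pi\simeq\pi_1\times\tau$ with $\pi_1$ and $\tau$ irreducible, $\supp\pi_1\cap Y=\emptyset$ and $\supp\tau\subset Y$ \cite[8.6]{Ze}; either factor may be absent. Put $V=\pi_1\times\tilde\tau$. By Lemma \ref{l:flip} and induction in stages,
\[
\pi\rtimes\sigma\simeq V\rtimes\sigma\qquad\text{and}\qquad\pi\rtimes\sigma'\simeq V\rtimes\sigma'.
\]
The representation $V$ has finite length, and its irreducible subquotients share one supercuspidal support $\xi_1,\dots,\xi_n$. This support avoids $Y$, so we can order it in such a way that the sequence of its base points $(\rho_1,\dots,\rho_n)$ is reduced. Let $\CH$ and $\CH'$ be the algebras attached to this sequence and to $\sigma$ and $\sigma'$ by Theorem \ref{t:H}. They have the same $q_i$. By Proposition \ref{p:dict} and Corollary \ref{c:lattice}, it suffices to show that $M_V$ is finite dimensional and that the element $z$ of \eqref{e:z} acts invertibly on it.

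Put $\lambda_i=\theta(\xi_i)$. Every irreducible subquotient of $V$ occurs in $\xi_1\times\dots\times\xi_n$, whose module is $\bC_\lambda\otimes_\CA\CH_A$ by Lemma \ref{l:ind}. Hence $M_V$ is finite dimensional, and the only eigenvalue of $z$ on it is $z(\lambda)$. This number is a product of factors $p_j(\lambda_i^{\pm1})$ and $p_j'(\lambda_i^{\pm1})$, where $j\in J$ and $\rho_i=\rho_j$. For such $i$ the orbit of $\xi_i$ is self-dual, so $\xi_i\in\supp\pi_1\subset\supp\pi$, and $\xi_i\rtimes\sigma$ is irreducible by hypothesis. The algebra attached to $\sigma$ and to the one-term sequence $(\rho_j)$ has the same polynomial $p_j$. Proposition \ref{p:dict} for this sequence and Lemma \ref{l:rank1} therefore give $p_j(\lambda_i^{\pm1})\ne0$. In the same way $p'_j(\lambda_i^{\pm1})\ne0$. Thus $z(\lambda)\ne0$.
\end{proof}

\begin{remark}
(i) The two representations correspond to the same module over $\CH[z^{-1}]=\CH'[z^{-1}]$. So the isomorphism of lattices also respects the isomorphism classes of subquotients, and $\End(\pi\rtimes\sigma)\simeq\End(\pi\rtimes\sigma')$.

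(ii) The conventions of \cite{CH} also admit the general linear groups as a type, with $d_0=0$ and $\sigma=1$. The induced representation is then $\pi$ itself and there is nothing to prove. This degenerate type cannot be compared with the others: $\pi=|\cdot|^{1/3}\times|\cdot|^{2/3}$ is irreducible and its support is separated from the trivial representation of $Sp_0$, but the representation $\pi\rtimes1$ of $Sp_4(F)$ is reducible, having the same constituents as $|\cdot|^{1/3}\times|\cdot|^{-2/3}\rtimes1$.
\end{remark}

\begin{thebibliography}{GKV}

\bibitem[AMS]{AMS} A.-M. Aubert, A. Moussaoui, M. Solleveld, \emph{Affine Hecke algebras for classical $p$-adic groups}, arXiv:2211.08196.

\bibitem[Ba]{Ba} D. Ban, \emph{Parabolic induction and Jacquet modules of representations of $O(2n,F)$}, Glas. Mat. Ser. III \textbf{34} (1999), 147--185.

\bibitem[BZ]{BZ} I. N. Bernstein, A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 441--472.

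\bibitem[CH]{CH} D. Ciubotaru, V. Heiermann, \emph{On the reducibility of induced representations for classical $p$-adic groups and related affine Hecke algebras}, Israel J. Math. \textbf{231} (2019), 379--417; arXiv:1710.06223.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov, E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. \textbf{128} (1997), 1--19.

\bibitem[H1]{H1} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. \textbf{17} (2011), 713--756; arXiv:0804.4398.

\bibitem[H2]{H2} V. Heiermann, \emph{Local Langlands correspondence for classical groups and affine Hecke algebras}, Math. Z. \textbf{287} (2017), 1029--1052; arXiv:1502.04357.

\bibitem[Ka]{Ka} S. Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. \textbf{148} (2009), 305--371.

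\bibitem[KK]{KK} B. Kostant, S. Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. \textbf{32} (1990), 549--603.

\bibitem[LT]{LT} E. Lapid, M. Tadi\'c, \emph{Some results on reducibility of parabolic induction for classical groups}, Amer. J. Math. \textbf{142} (2020), 505--546; arXiv:1703.09475.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[PW]{PW} L. Poulain d'Andecy, R. Walker, \emph{Affine Hecke algebras and generalisations of quiver Hecke algebras for type $B$}, arXiv:1712.05592.

\bibitem[Ro]{Ro} A. Roche, \emph{Parabolic induction and the Bernstein decomposition}, Compositio Math. \textbf{134} (2002), 113--133.

\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \emph{Canonical bases and affine Hecke algebras of type $B$}, Invent. Math. \textbf{183} (2011), 593--693.

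\bibitem[Ze]{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
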